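% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=13pt

\centerline{\bf On the total homology of an $N$-complex}
\vskip 1cm

\beginsection \S0. Introduction.

If commuting operators satisfy $x^a=y^b=0$, then $(x+y)^{a+b-1}=0$ by
the binomial formula. This textbook remark accounts for the exponent in
Kapranov's theorem on the following objects.

\proclaim Definition 0.1. Let $N\geq 2$. An $N$-complex in an Abelian
category ${\cal A}$ is a ${\bf Z}$-graded object $C$ with an
endomorphism $d$ of degree $-1$ such that $d^N=0$.

The theorem in question [1, Theorem 1.3] assembles the homology objects
of an $N$-complex into an $(N-1)$-complex, which is exact if $N=3$. We
give a shorter proof of both assertions, for arbitrary ${\cal A}$ and
without quoting any result on $N$-complexes.

The proof in [1] has five steps. It asserts that every path of length
$N-1$ in the homology diagram can be rearranged to contain one of two
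special pairs of arrows, shows that each of the two pairs composes to
zero, and obtains exactness from two different diagram chases. The
exactness is also a case of the hexagon lemma of Dubois-Violette and
Kerner [2, Lemma 1], whose proof again takes two vanishing checks and two
chases. For the first assertion the later accounts [3, \S5] and
[4, \S2.3] refer to [1], and I know of no other proof.

In \S1 we replace the rearrangement of paths and both vanishing checks by
the remark above, with $a+b=N$. The two chases are replaced by one
identity, $z=(z-dy)+dy$. The original proof is already elementary, and
what is claimed here is economy. The ingredients are known: the zero
objects at levels $0$ and $N$ are noted in [2], the commutative homology
diagram of [1] is drawn with zero borders in [4], and the difference
$z-dy$ occurs in the second chase of [1].

The proof is complete at the end of \S1. In \S2 we show that the same two
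observations also give Kapranov's acyclicity criterion, and that the
exactness fails for every $N\geq 4$.

\beginsection \S1. The total homology.

Let $C$ be an $N$-complex in ${\cal A}$. We use elements in the standard
sense: an element of $X$ is a morphism $T\to X$, and $T$ is replaced by
an epimorphic cover whenever a preimage is taken.

\vskip .3cm
\noindent{\sl A. The statement.}

\proclaim Definition 1.1. For $0\leq p\leq N$ the homology of $C$ at
level $p$ is the graded object
$${}_pH={\rm Ker}(d^p)/{\rm Im}(d^{N-p}).\eqno(1.1)$$
Its part of degree $n$ is denoted ${}_pH_n$, and the class of $z$ is
denoted $[z]$.

The identity of $C$ and the differential induce maps between adjacent
levels,
$$i_*:{}_pH\to{}_{p+1}H,\quad [z]\mapsto[z],\qquad\qquad
d_*:{}_{p+1}H\to{}_pH,\quad [z]\mapsto[dz],\eqno(1.2)$$
for $0\leq p<N$. The extreme levels ${}_0H=0/0$ and ${}_NH=C/C$ are
zero, and we keep them so that (1.2) has no exceptional cases. Thus
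$i_*$ and $d_*$ are endomorphisms of
$${\bf H}={}_1H\oplus\ldots\oplus{}_{N-1}H.$$
Both have degree $-1$ for the grading
${\bf H}_m=\bigoplus_{2n-p=m}{}_pH_n$. Put $D=i_*+d_*$.

\proclaim Theorem 1.2 (Kapranov).
(a) $D^{N-1}=0$, so that $({\bf H},D)$ is an $(N-1)$-complex.
(b) If $N=3$, then ${\rm Ker}(D)={\rm Im}(D)$.

\noindent{\bf Example 1.3.} Let $N=5$. On ${}_2H$ the monomials $i_*^4$
and $i_*^3d_*$ vanish because $i_*^3$ leads to level $5$. The other
monomials of degree $4$ vanish because $d_*^2$ leads to level $0$.

\vskip .3cm
\noindent{\sl B. The proof.}
\vskip .3cm

\noindent{\bf Proof of Theorem 1.2:} (a) The maps $i_*$ and $d_*$
commute, since by (1.2) both composites send $[z]\in{}_pH$ to
$[dz]\in{}_pH$. On ${}_pH$ we have $d_*^p=0$ and $i_*^{N-p}=0$, since
these maps land in ${}_0H$ and ${}_NH$. A monomial of degree $N-1$ in
$i_*,d_*$ is divisible by $d_*^p$ or by $i_*^{N-p}$, so it vanishes on
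${}_pH$. This holds for each $p$, and hence $(i_*+d_*)^{N-1}=0$.

(b) Now $D$ equals $i_*$ on ${}_1H$ and $d_*$ on ${}_2H$. So
${\rm Im}(D)={\rm Im}(i_*)+{\rm Im}(d_*)$, and $D$ sends $[z]\in{}_pH$
to $[d^{p-1}z]\in{}_{3-p}H$. If this class is zero, then $d^{p-1}z=d^py$
for some $y$. Hence $d^{p-1}(z-dy)=0$ and $d^{p+1}y=d^pz=0$, and
$$[z]=i_*[z-dy]+d_*[y].\eqno(1.3)$$
Thus ${\rm Ker}(D)\subset{\rm Im}(D)$. The opposite inclusion is (a).
QED.

\beginsection \S2. Exactness for general $N$.

\noindent{\sl A. The acyclicity criterion.}
\vskip .3cm

The identity (1.3) is not special to $N=3$. For $0<p<N$ consider
$$\theta_p=i_*^{N-p-1}d_*^{p-1}:{}_pH\to{}_{N-p}H,\qquad
[z]\mapsto[d^{p-1}z].\eqno(2.1)$$

\proclaim Proposition 2.1. For $0<p<N$ we have
${\rm Ker}(\theta_p)=i_*({}_{p-1}H)+d_*({}_{p+1}H)$.

\noindent{\sl Proof:} The maps $\theta_pi_*$ and $\theta_pd_*$ are
monomials of degree $N-1$, so they vanish by the proof of Theorem 1.2(a).
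Conversely, $\theta_p[z]=0$ means that $d^{p-1}z=d^py$ for some $y$, and
then (1.3) holds as before.

\vskip .2cm
Over a field, this is the exactness which comes from the
Auslander--Reiten triangles in the stable category of
$k[d]/(d^N)$-modules; see [5] for these notions, which we do not use.

The next statement is [1, Proposition 1.5]. It is proved there by three
separate iterations, and in [3, Lemma 3] by two inductions based on the
hexagon lemma.

\proclaim Corollary 2.2 (Kapranov). If ${}_rH=0$ for one $r$ with
$0<r<N$, then ${\bf H}=0$.

\noindent{\sl Proof:} On ${}_pH$ the map $d_*^{p-1}$ factors through
${}_rH$ if $r\leq p$, and $i_*^{N-p-1}$ does so if $r\geq p$. These maps
commute, so every $\theta_p$ is zero. By Proposition 2.1,
${\bf H}=i_*{\bf H}+d_*{\bf H}$. Applying this equality $N-1$ times
expresses ${\bf H}$ as the sum of the images of the monomials of degree
$N-1$, all of which vanish.

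\vskip .3cm
\noindent{\sl B. Two counterexamples.}
\vskip .3cm

\noindent{\bf Example 2.3.} For no $N\geq4$ can Theorem 1.2 be
strengthened to say that the $(N-1)$-complex ${\bf H}$ has zero homology.
Let $k$ be a field, and let $C$ consist of $C_1=C_0=k$ joined by the
identity. Its non-zero homology spaces are ${}_pH_0=k$ for
$1\leq p\leq N-2$ and ${}_pH_1=k$ for $2\leq p\leq N-1$. Therefore
$${\bf H}_0={}_2H_1=k,\qquad
{\bf H}_{-1}={}_1H_0\oplus{}_3H_1=k^2,\qquad {\bf H}_{1-N}=0.$$
In degree $-1$ the kernel of $D^{N-2}$ has dimension $2$, while the image
of $D$ has dimension at most $1$.

\vskip .2cm
\noindent{\bf Remark 2.4.} We have left aside the one other result called
a theorem in [1], namely Theorem 3.1 on curvature. It is independent of
the above, and for the algebra of forms defined in [1, \S2] it fails as
stated. In that algebra the symbols $\xi_j=dx_j$ commute with functions,
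$\xi_j^2=0$, $\xi_j\xi_l=q\xi_l\xi_j$ for $j>l$, and
$d=\sum\xi_j\,\partial/\partial x_j$. Let $q$ be a primitive cube root of
$1$, and take $\nabla=d+x_1\xi_3$ on the trivial line bundle over
${\bf R}^3$. Then $\nabla^2(1)=\xi_1\xi_3$ and $\nabla^3(1)=0$, whereas
$$\nabla^2(x_2)=x_2\xi_1\xi_3+(1+q)x_1\xi_2\xi_3,\qquad
\nabla^3(x_2)=(1+2q)\xi_1\xi_2\xi_3\neq0.$$
So $\nabla^3$ is not multiplication by a form. The argument of [1] relies
on the $q$-Leibniz rule, which fails for the product $\xi_2\cdot x_1$
unless $q^2=1$.

\vskip 1cm
\centerline{\bf References:}
\vskip .3cm

1. M.M. Kapranov. On the $q$-analog of homological algebra,
arXiv:q-alg/9611005.

2. M. Dubois-Violette, R. Kerner. Universal $q$-differential calculus and
$q$-analog of homological algebra, {\it Acta Math. Univ. Comenian.},
{\bf 65} (1996), 175--188; arXiv:q-alg/9608026.

3. M. Dubois-Violette. $d^N=0$: generalized homology, {\it K-Theory},
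{\bf 14} (1998), 371--404; numbering as in arXiv:q-alg/9710021.

4. D. Mirmohades. Homologically optimal categories of sequences lead to
$N$-complexes, arXiv:1405.3921.

5. D. Happel. Triangulated categories in the representation theory of
finite dimensional algebras, Cambridge University Press, 1988.

\bye
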